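\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\DeclareMathOperator{\gh}{gh}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[The de\thinspace Rham-Witt complex over $W(k)$]{On the de\thinspace Rham-Witt complex over $W(k)$, via Dwork's congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be a perfect ring of odd characteristic $p$. Davis determined the absolute $p$-typical de\thinspace Rham-Witt complex over $W(k)$, and deduced an exact sequence for the kernel of restriction over certain perfectoid rings. We give short proofs of both theorems, the second for all $p$-torsion-free perfectoid rings. The starting point is that Dwork's congruences between ghost components give rise to derivations. These derivations form a Witt complex which detects exactly what the ghost map misses. The cotangent complex is not used.
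\end{abstract}

\maketitle

\section*{Introduction}

Let $p$ be an odd prime. To each $\ZZ_{(p)}$-algebra $S$, Hesselholt and Madsen \cite{HM04} attach a universal Witt complex $W_{\cdot}\Omega^{\bullet}_S$, the absolute $p$-typical de\thinspace Rham-Witt complex. The universal property provides generators and relations, but no direct way to see that a given form is non-zero. With input from topological Hochschild homology, they found that $W_n\Omega^1_{\ZZ_{(p)}} \cong \prod_{i=0}^{n-1} \ZZ/p^i\ZZ$ \cite[Example~1.2.4]{HM04}. Davis \cite{Dav19} proved an analogue for $W(k)$ by algebraic means and applied it to perfectoid rings. Our purpose is to give a short proof of his two theorems. We state the first in a slightly sharper form. Here $w_i$ is the $i$-th ghost component.

\begin{maintheorem} \label{thm A}
Let $A = W(k)$, with $k$ a perfect ring of characteristic $p > 2$.
\begin{enumerate}
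\item There is a Witt complex $E^{\bullet}_{\cdot}$ over $A$, zero in degrees $\geq 2$, with $E^0_n = W_n(A)$ and $E^1_n = \prod_{i=0}^{n-1} A/p^iA$. For every $n \geq 1$, the canonical map $W_n\Omega^1_A \to E^1_n$ is surjective with kernel $\bigcap_{j \geq 1} p^j W_n\Omega^1_A$, and
\[
W_n\Omega^1_A \cong \prod_{i=0}^{n-1} \big( \Omega^1_A \times A/p^iA \big).
\]
\item For every $n \geq 1$ and $q \geq 2$, we have $W_n\Omega^q_A \cong \prod_{i=0}^{n-1} \Omega^q_A$.
\end{enumerate}
Both isomorphisms are $W_n(A)$-linear, where $W_n(A)$ acts on the $i$-th factor through $w_i$.
\end{maintheorem}

\begin{maintheorem} \label{thm B}
Let $p > 2$. Suppose that $S = W(k)$ with $k$ a perfect ring of characteristic $p$, or that $S$ is a $p$-torsion-free perfectoid ring. For every $n \geq 1$, the sequence of $W_{n+1}(S)$-modules
\[
0 \to S \xrightarrow{(-d,\, p^n)} \Omega^1_S \oplus S \xrightarrow{V^n + dV^n} W_{n+1}\Omega^1_S \xrightarrow{R} W_n\Omega^1_S \to 0
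\]
is exact. The module structures are those of Proposition~\ref{formal part}.
\end{maintheorem}

In \cite{Dav19}, the perfectoid case of Theorem~\ref{thm B} carries an extra hypothesis on the torsion in $\Omega^1_S$. Davis and Patchkoria \cite[Theorem~B]{DP22} removed that hypothesis. They also treated rings of integers in algebraic extensions of $\QQ_p$, which we do not consider. Their paper draws on \cite{Dav19} and on the cotangent complex, and its introduction remarks that the authors know no simple proof of exactness even for $S = \ZZ_p$. The earlier logarithmic versions of the sequence \cite{HM03, Hes06} were proved using topology.

Our argument has three ingredients. Write $\varphi$ for the Frobenius of $A = W(k)$.

First, Dwork's lemma says that the ring homomorphisms $w_i$ and $\varphi w_{i-1}$ are congruent modulo $p^i$. Hence
\[
\partial_i = (w_i - \varphi w_{i-1})/p^i
\]
is a derivation modulo $p^i$. If the $\partial_i$ are used as the differential of $E^{\bullet}_{\cdot}$, then $F$ and $V$ become shifts, and each axiom of a Witt complex takes one line. This replaces the verification on generators and the estimates for $\binom{p^i}{j}$ in \cite[Section~3]{Dav19}.

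Second, the automorphism $\varphi$ of $\Omega^1_A$ is $p$ times an additive operator, so $p$ is invertible on $\Omega^1_A$. In \cite{Dav19}, injectivity of $p$ comes from an argument of Bhatt with the cotangent complex. Given these two observations, one induction proves Theorems~\ref{thm A} and~\ref{thm B} for $W(k)$.

Third, the linearity in Theorem~\ref{thm A} shows that $W_n\Omega^1_A \to \Omega^1_A$ has a $W_n(A)$-linear section. This reduces the main step for a perfectoid quotient $A/\xi A$ to a few lines. Beyond its presentation as such a quotient, with $\xi$ a non-zero-divisor, we use only that it is reduced and $p$-torsion-free.

\subsection*{Notation}
Rings are commutative and unital, $p$ is an odd prime, Witt vectors are $p$-typical, and $\Omega^{\bullet}_S$ is the de\thinspace Rham complex of $S$ over $\ZZ$. The letter $R$ always means restriction. A bar, as in $\overline{\omega}$, denotes restriction all the way to level one.

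\subsection*{Credits}
The complex $E^{\bullet}_{\cdot}$ is Davis's, written in different coordinates (Remark~\ref{dictionary}), and the congruence in Lemma~\ref{Dwork}(3) is also his. So is the plan of Section~\ref{quotient section}: settle level one, then propagate with $V$. For Dwork's lemma, see \cite[Lemma~1.1]{Hes15}. The divided Frobenius on K\"ahler differentials goes back to Borger and Wieland \cite[12.8]{BW05} and Hesselholt \cite{Hes15}, and it appears in \cite[Section~4]{Dav19} after $p$ is known to be invertible. Ghost components of forms and Dwork-type congruences have been used for the relative de\thinspace Rham-Witt complex in the torsion-free case \cite{CD15, Lun23}. The proof of Lemma~\ref{conormal} is the classical argument, familiar from the Zariski-Nagata theorem, that derivations detect symbolic squares in characteristic zero.

\section{Background on Witt complexes} \label{background}

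In this section $S$ is any $\ZZ_{(p)}$-algebra. The results we quote hold for all such rings, and they say nothing about the non-vanishing of forms in positive degree beyond level one.

\begin{definition}[\cite{HM04}]
A \emph{Witt complex} over $S$ consists of differential graded rings $E^{\bullet}_n$ for $n \geq 1$, maps of differential graded rings $R \colon E^{\bullet}_{n+1} \to E^{\bullet}_n$, ring maps $\lambda \colon W_n(S) \to E^0_n$, graded ring maps $F \colon E^{\bullet}_{n+1} \to E^{\bullet}_n$, and graded additive maps $V \colon E^{\bullet}_n \to E^{\bullet}_{n+1}$. One requires that $F$ and $V$ commute with $R$, that $\lambda$ commutes with $R$, $F$ and $V$, and that
\[
FV = p, \qquad FdV = d, \qquad V(F(x)y) = xV(y), \qquad Fd[a] = [a]^{p-1}d[a]
\]
for $x \in E^{\bullet}_{n+1}$, $y \in E^{\bullet}_n$ and $a \in S$. We omit $\lambda$ from formulas.
\end{definition}

\begin{theorem}[Hesselholt-Madsen] \label{HM}
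There is an initial Witt complex $W_{\cdot}\Omega^{\bullet}_S$ over $S$, and it has the following properties.
\begin{enumerate}
\item The map $\Omega^{\bullet}_{W_n(S)} \to W_n\Omega^{\bullet}_S$ is surjective. It is bijective in degree zero, and in all degrees if $n = 1$.
\item We have $dF = pFd$ and $Vd = p\,dV$, and for Witt vectors $x_0, \ldots, x_q$ we have $V(x_0\,dx_1 \cdots dx_q) = V(x_0)\,dV(x_1) \cdots dV(x_q)$.
\item For $q \geq 1$, the kernel of $R \colon W_{n+1}\Omega^q_S \to W_n\Omega^q_S$ is $V^n\Omega^q_S + dV^n\Omega^{q-1}_S$.
\end{enumerate}
\end{theorem}

For existence and (1), see \cite[Theorems~A and~D, Remark~1.2.2, and the proof of Proposition~5.1.1]{HM04}. Part (2) is \cite[Lemma~1.2.1]{HM04}, and (3) is \cite[Lemma~3.2.4]{HM03} for the trivial log structure. By (1), the maps $R$ are surjective. Induction on $m \geq 2$ using (3) therefore gives
\begin{equation} \label{level one kernel}
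\ker\big( W_m\Omega^1_S \to \Omega^1_S \big) = V\big(W_{m-1}\Omega^1_S\big) + dV\big(W_{m-1}(S)\big).
\end{equation}

Most of Theorem~\ref{thm B} is formal, as is known from \cite[Section~3.2]{HM03}. We isolate the part that is not.

\begin{proposition} \label{formal part}
Let $y \in W_{n+1}(S)$ act on $S$ through $F^n$, on $W_n\Omega^1_S$ through $R$, and on $\Omega^1_S \oplus S$ by
\[
y \cdot (\alpha, a) = \big( F^n(y)\alpha - aF^n(dy),\ F^n(y)a \big).
\]
Then the sequence in Theorem~\ref{thm B} is a complex of $W_{n+1}(S)$-modules. If $S$ is $p$-torsion-free, it is exact provided that, for all $\alpha \in \Omega^1_S$ and $a \in S$,
\begin{equation} \label{star}
V^n\alpha + dV^n a = 0 \ \Longrightarrow\ (\alpha, a) = (-dc, p^n c) \text{ for some } c \in S.
\end{equation}
\end{proposition}

\begin{proof}
The displayed action is multiplication by $F^n(y) - F^n(dy)$ in the ring $\Omega^{\bullet}_S/\Omega^{\geq 2}_S$. This element depends additively and multiplicatively on $y$, so we have a module. The first map is linear because $dF^n = p^nF^nd$. The second is linear because $yV^n\alpha = V^n(F^n(y)\alpha)$ and
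\[
y\,dV^n a = d(yV^n a) - V^n(a)\,dy = dV^n(F^n(y)a) - V^n(aF^n dy).
\]
Their composite vanishes because $V^nd = p^ndV^n$. Exactness at the last two terms follows from Theorem~\ref{HM}, and exactness at $S$ follows from $p$-torsion-freeness. Exactness at the remaining term is \eqref{star}.
\end{proof}

\section{Results on ghost components and on $\Omega^{\bullet}_A$} \label{ghost section}

From here through Section~\ref{quotient section}, $A$ is a $p$-torsion-free $\ZZ_{(p)}$-algebra with a ring automorphism $\varphi$ such that $\varphi(a) \equiv a^p \bmod pA$ for all $a \in A$. The ring $W(k)$ with its Frobenius is an example, for any perfect ring $k$ of characteristic $p$. So is $\ZZ_{(p)}$ with $\varphi = \mathrm{id}$.

The ghost components $w_i \colon W_n(A) \to A$, for $0 \leq i < n$, are ring maps compatible with restriction. With the convention $w_{-1} = 0$, they satisfy
\[
w_i F = w_{i+1}, \qquad w_i V = p\,w_{i-1}, \qquad w_i[a] = a^{p^i}.
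\]
Define additive maps
\[
\partial_i \colon W_n(A) \to A[1/p], \qquad \partial_i(x) = \frac{w_i(x) - \varphi(w_{i-1}(x))}{p^i} \qquad (0 \leq i < n).
\]

\begin{lemma} \label{Dwork}
Let $i \geq 0$, let $a \in A$, and let $x, y$ be Witt vectors.
\begin{enumerate}
\item We have $\partial_0 V = 0$ and $\partial_{i+1}V = \partial_i$.
\item The map $\partial_i$ takes values in $A$.
\item We have $\partial_{i+1}[a] \equiv a^{p^i(p-1)}\,\partial_i[a] \bmod p^iA$.
\item We have $\partial_i(xy) \equiv w_i(x)\,\partial_i(y) + w_i(y)\,\partial_i(x) \bmod p^iA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $w_iV = p\,w_{i-1}$.

Put $t_i = \partial_i[a]$. Then $t_0 = a$ and $t_1 = (a^p - \varphi(a))/p$ lie in $A$, so (3) holds for $i = 0$. Suppose that $i \geq 1$ and $t_i \in A$. Raise the equation $\varphi(a)^{p^{i-1}} = a^{p^i} - p^it_i$ to the $p$-th power. Since $p \mid \binom{p}{j}$ for $0 < j < p$, and since $pi \geq 2i+1$, we get
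\[
\varphi(a)^{p^i} \equiv a^{p^{i+1}} - p^{i+1}a^{p^i(p-1)}t_i \mod p^{2i+1}A.
\]
Dividing by $p^{i+1}$ shows that $t_{i+1} \in A$ and that (3) holds for $i$. By induction, all $t_i$ lie in $A$ and (3) holds in general. Every Witt vector is a sum of terms $V^j[a]$, so (2) now follows from (1).

Finally, $\partial_i(xy) = w_i(x)\,\partial_i(y) + \varphi(w_{i-1}(y))\,\partial_i(x)$. By (2) we have $\varphi(w_{i-1}(y)) \equiv w_i(y) \bmod p^iA$, which gives (4).
\end{proof}

\begin{proposition} \label{p invertible}
For every $q \geq 1$, the group $\Omega^q_A$ is uniquely $p$-divisible.
\end{proposition}

\begin{proof}
Let $s(a) = \big(a, (\varphi(a) - a^p)/p\big) \in W_2(A)$. Its ghost components are $(a, \varphi(a))$, and the ghost map is injective. So $s$ is a ring map with $Fs = \varphi$, and it extends to a map of differential graded rings $s \colon \Omega^{\bullet}_A \to W_2\Omega^{\bullet}_A$. From $dF = pFd$ we obtain
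\[
\varphi(a_0)\,d\varphi(a_1) \cdots d\varphi(a_q) = p^q\,Fs(a_0\,da_1 \cdots da_q) \quad \text{in } W_1\Omega^q_A = \Omega^q_A.
\]
Thus the automorphism of $\Omega^q_A$ induced by $\varphi$ equals $p^q \circ Fs = Fs \circ p^q$. It follows that $p$ is both surjective and injective on $\Omega^q_A$.
\end{proof}

\section{A Witt complex from Dwork's congruences} \label{E section}

We keep the ring $A$ of Section~\ref{ghost section}. Set
\[
E^0_n = W_n(A), \qquad E^1_n = \prod_{i=0}^{n-1} A/p^iA, \qquad E^q_n = 0 \quad (q \geq 2).
\]
In degree zero, let $\lambda$ be the identity and let $R$, $F$, $V$ be the usual maps. In degree one, let $R$ forget the last coordinate. For a Witt vector $x$ and an element $b = (b_i)$ of degree one, put
\[
(xb)_i = (bx)_i = w_i(x)\,b_i, \qquad (dx)_i = \partial_i(x), \qquad (Fb)_i = b_{i+1}, \qquad (Vb)_i = p\,b_{i-1}.
\]
All of these are read in $A/p^iA$, and $b_{-1} = 0$. The last formula makes sense because multiplication by $p$ induces a map $A/p^{i-1}A \to A/p^iA$.

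\begin{theorem} \label{E theorem}
With these definitions, $E^{\bullet}_{\cdot}$ is a Witt complex over $A$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Dwork}(4), each $E^{\bullet}_n$ is a differential graded ring. All the operations visibly commute with $R$. Identities in degree zero are the standard ones for Witt vectors, and identities in degrees $\geq 2$ are vacuous. In degree one, let $x$ be a Witt vector, let $b$ have degree one, and let $a \in A$. We compute in $A/p^iA$:
\begin{align*}
F(xb)_i &= w_{i+1}(x)\,b_{i+1} = (Fx \cdot Fb)_i, \\
(FVb)_i &= p\,b_i, \\
V(Fx \cdot b)_i &= p\,w_i(x)\,b_{i-1} = (x \cdot Vb)_i, \\
V(Fb \cdot x)_i &= p\,w_{i-1}(x)\,b_i = (b \cdot Vx)_i, \\
(FdVx)_i &= \partial_{i+1}(Vx) = \partial_i(x) = (dx)_i, \\
(Fd[a])_i &= \partial_{i+1}[a] = a^{p^i(p-1)}\,\partial_i[a] = ([a]^{p-1}d[a])_i.
\end{align*}
The last two lines use parts (1) and (3) of Lemma~\ref{Dwork}.
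\end{proof}

\begin{remark} \label{dictionary}
For $A = W(k)$, this is the complex of \cite[Section~3]{Dav19}. There a Witt vector is written as $x = \sum_j s_{\varphi}(a_j)V^j(1)$, where $s_{\varphi}(a)$ has ghost components $\varphi^i(a)$. Then $w_i(x) = \sum_{j \leq i} p^j\varphi^i(a_j)$, and so $\partial_i(x) = \varphi^i(a_i)$. Davis's element $\sum_i c_i \cdot dV^i(1)$ corresponds to our $(\varphi^i(c_i))_i$. Under this bijection, his formulas for the product and for $d$, $R$, $F$, $V$ become ours.
\end{remark}

\section{Applications to the de\thinspace Rham-Witt complex over $A$} \label{A section}

Let $\eta \colon W_{\cdot}\Omega^{\bullet}_A \to E^{\bullet}_{\cdot}$ be the map given by the universal property. For $0 \leq i < n$, let
\[
\gh_i = F^iR^{n-1-i} \colon W_n\Omega^{\bullet}_A \to \Omega^{\bullet}_A.
\]
This is a map of graded rings which equals $w_i$ in degree zero. Hence
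\[
\Phi_n = (\gh_0, \ldots, \gh_{n-1}, \eta) \colon W_n\Omega^q_A \to \Big( \prod_{i=0}^{n-1} \Omega^q_A \Big) \times E^q_n
\]
is $W_n(A)$-linear, where $W_n(A)$ acts on the $i$-th copy of $\Omega^q_A$ through $w_i$.

\begin{theorem} \label{structure}
For all $n \geq 1$ and $q \geq 1$, the map $\Phi_n$ is bijective. Moreover, \eqref{star} holds for $S = A$ and all $n \geq 1$.
\end{theorem}

\begin{proof}
The map $\Phi_1$ is the identity of $\Omega^q_A$. The maps $\Phi_n$ intertwine $R$ with the projections that forget the last coordinates, and both $R$ and these projections are surjective. By induction, it is enough to show that $\Phi_{n+1}$ induces a bijection between their kernels. Theorem~\ref{HM}(3) describes the kernel of $R$.

Let $q = 1$. We have $\eta(V^n\alpha) = V^n\eta(\alpha) = 0$ because $E^1_1 = 0$, and $\partial_n(V^na) = a$ by Lemma~\ref{Dwork}(1). The map between the kernels is therefore
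\[
V^n\alpha + dV^na \longmapsto (p^n\alpha + da,\ a \bmod p^n) \in \Omega^1_A \times A/p^nA.
\]
It is surjective by Proposition~\ref{p invertible}. Suppose that the right-hand side is zero. Then $a = p^nc$ for some $c \in A$, and $p^n(\alpha + dc) = 0$. By Proposition~\ref{p invertible} again, $\alpha = -dc$. This proves \eqref{star}. It also proves injectivity, since $V^n(-dc) + dV^n(p^nc) = 0$.

Let $q \geq 2$. Each $\beta \in \Omega^{q-1}_A$ has the form $p^n\beta'$, so $dV^n\beta = V^nd\beta'$. The kernel of $R$ is thus $V^n\Omega^q_A$. The map between the kernels is $V^n\alpha \mapsto p^n\alpha \in \Omega^q_A$, which is bijective by Proposition~\ref{p invertible}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm A}, and of Theorem~\ref{thm B} for $W(k)$]
The Witt complex is that of Theorem~\ref{E theorem}, and the isomorphisms are the maps $\Phi_n$. Under $\Phi_n$, the map $\eta$ becomes the projection to $E^1_n$. The group $\prod_i \Omega^1_A$ is $p$-divisible and $E^1_n$ is killed by $p^{n-1}$, so
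\[
\ker \eta = p^{n-1}W_n\Omega^1_A = \bigcap_{j \geq 1} p^jW_n\Omega^1_A.
\]
Theorem~\ref{thm B} for $W(k)$ follows from Theorem~\ref{structure} and Proposition~\ref{formal part}.
\end{proof}

\begin{remark}
For $A = \ZZ_{(p)}$ we have $\Omega^1_A = 0$, so Theorem~\ref{structure} also recovers the computation of Hesselholt and Madsen quoted in the introduction.
\end{remark}

\section{Passing from $A$ to $A/\xi A$} \label{quotient section}

Fix $\xi \in A$ and put $B = A/\xi A$. We will prove \eqref{star} for $B$ under the following conditions, which are checked for perfectoid rings in Section~\ref{perfectoid section}.

\begin{assumption} \label{assumption}
The ring $B$ is $p$-torsion-free, and every $c \in A$ with $c\,d\xi \in \xi\Omega^1_A$ lies in $\xi A$.
\end{assumption}

Let $K^0_n$ be the kernel of $W_n(A) \to W_n(B)$. It consists of the Witt vectors with all components in $\xi A$. Let $K^{\bullet}_n \subseteq W_n\Omega^{\bullet}_A$ be the differential graded ideal generated by $K^0_n$. By the Leibniz rule,
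\begin{equation} \label{K1}
K^1_n = K^0_n \cdot W_n\Omega^1_A + dK^0_n.
\end{equation}
The first lemma is well known and does not need Assumption~\ref{assumption}.

\begin{lemma} \label{kernel}
The kernel of $W_n\Omega^{\bullet}_A \to W_n\Omega^{\bullet}_B$ is $K^{\bullet}_n$. In particular, $K^{\bullet}_{\cdot}$ is stable under $R$, $F$ and $V$.
\end{lemma}

\begin{proof}
We prove stability first. It is clear in degree zero, and it is clear for $R$. An element of $K^0_{n+1}$ has the form $f = [c] + Vg$ with $c \in \xi A$ and $g \in K^0_n$, and $Fdf = [c]^{p-1}d[c] + dg$ lies in $K^1_n$. As $F$ is a ring map, it preserves $K^{\bullet}_{\cdot}$. The group $K^q_n$ is spanned by the forms $x_0\,dx_1 \cdots dx_q$ with some $x_j \in K^0_n$. Hence $V$ preserves $K^{\bullet}_{\cdot}$, by Theorem~\ref{HM}(2).

It follows that $W_{\cdot}\Omega^{\bullet}_A/K^{\bullet}_{\cdot}$ is a Witt complex over $B$, so it receives a map from $W_{\cdot}\Omega^{\bullet}_B$. The composite $W_{\cdot}\Omega^{\bullet}_A \to W_{\cdot}\Omega^{\bullet}_B \to W_{\cdot}\Omega^{\bullet}_A/K^{\bullet}_{\cdot}$ is a map of Witt complexes over $A$, so it is the projection. Thus the kernel is contained in $K^{\bullet}_n$. The other inclusion is clear.
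\end{proof}

\begin{lemma} \label{level one}
Suppose that Assumption~\ref{assumption} holds, and let $m \geq 2$. Every $z \in K^1_m$ with $\overline{z} = 0$ belongs to $N = VK^1_{m-1} + dVK^0_{m-1}$.
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $N$. Each element of $K^0_m$ has the form $[\xi][c] + Vg$ with $c \in A$ and $g \in K^0_{m-1}$. We have $dVg \equiv 0$, and $V(g)\omega = V(gF\omega) \equiv 0$ for every $\omega \in W_m\Omega^1_A$. So \eqref{K1} gives
\[
z \equiv [\xi]\omega + [c]\,d[\xi]
\]
for some $\omega \in W_m\Omega^1_A$ and $c \in A$. Restricting to level one yields $\xi\overline{\omega} + c\,d\xi = 0$, and so $\xi$ divides $c$. We may therefore absorb the second term into the first and write $z \equiv [\xi]\omega$, where now $\xi\overline{\omega} = 0$.

Let $\omega_0 = \Phi_m^{-1}(\overline{\omega}, 0, \ldots, 0)$. It has the same restriction to level one as $\omega$, and $[\xi]\omega_0 = 0$ because $\Phi_m$ is linear and injective. Replacing $\omega$ by $\omega - \omega_0$, we may assume that $\overline{\omega} = 0$. By \eqref{level one kernel}, we can then write $\omega = V\omega' + dVy$, and
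\[
[\xi]\omega = V\big( [\xi]^p\omega' - y\,Fd[\xi] \big) + dV\big( [\xi]^p y \big) \in N. \qedhere
\]
\end{proof}

\begin{proposition} \label{descent}
If Assumption~\ref{assumption} holds, then \eqref{star} holds for $S = B$ and all $n \geq 1$.
\end{proposition}

\begin{proof}
Suppose that $V^n\beta + dV^nb = 0$ in $W_{n+1}\Omega^1_B$. Lift $(\beta, b)$ to $(\alpha, a) \in \Omega^1_A \oplus A$ and put $z = V^n\alpha + dV^na$. Then $Rz = 0$, and $z \in K^1_{n+1}$ by Lemma~\ref{kernel}. We claim that for each $j$ with $1 \leq j \leq n$ we can write
\begin{equation} \label{stage j}
z = V^j\gamma + dV^jf \quad \text{with } \gamma \in K^1_{n+1-j} \text{ and } f \in K^0_{n+1-j}.
\end{equation}

The case $j = 1$ is Lemma~\ref{level one}. Suppose that \eqref{stage j} holds for some $j < n$. Restricting to level $j+1$ gives $V^j\overline{\gamma} + dV^j\overline{f} = 0$. By \eqref{star} for $A$, we have $(\overline{\gamma}, \overline{f}) = (-dc, p^jc)$ for some $c \in A$. Since $\overline{f} \in \xi A$ and $B$ is $p$-torsion-free, $c \in \xi A$. Hence $f = p^j[c] + Vg$ with $g \in K^0_{n-j}$, and
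\[
z = V^j\big( \gamma + d[c] \big) + dV^{j+1}g.
\]
The element $\gamma + d[c]$ lies in $K^1_{n+1-j}$ and vanishes at level one. By Lemma~\ref{level one}, it equals $V\gamma' + dVg'$ with $\gamma' \in K^1_{n-j}$ and $g' \in K^0_{n-j}$. Thus $z = V^{j+1}\gamma' + dV^{j+1}(p^jg' + g)$, which proves the claim.

For $j = n$, the claim says that $V^n(\alpha - \gamma) + dV^n(a - f) = 0$, where $\gamma$ and $f$ map to zero over $B$. By \eqref{star} for $A$, the pair $(\alpha - \gamma, a - f)$ has the form $(-dc, p^nc)$. Its image $(\beta, b)$ has the same form.
\end{proof}

\section{Applications to perfectoid rings} \label{perfectoid section}

It remains to verify Assumption~\ref{assumption} for a $p$-torsion-free perfectoid ring. The next lemma contains the argument.

\begin{lemma} \label{conormal}
Let $A$ be a $\ZZ_{(p)}$-algebra and $\xi \in A$ a non-zero-divisor such that $A/\xi A$ is reduced and $p$-torsion-free. If $c \in A$ satisfies $c\,d\xi \in \xi\Omega^1_A$, then $c \in \xi A$.
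\end{lemma}

\begin{proof}
Since $A/\xi A$ is reduced, it is enough to show that $c$ lies in each prime $\mathfrak{p}$ minimal over $\xi A$. The ring $L = A_{\mathfrak{p}}/\xi A_{\mathfrak{p}}$ is reduced, local and of dimension zero, so it is a field. It has characteristic zero, being a $p$-torsion-free $\ZZ_{(p)}$-algebra. Thus $C = A_{\mathfrak{p}}/\xi^2A_{\mathfrak{p}}$ is a complete local ring containing $\QQ$, and such a ring contains a field mapping isomorphically to its residue field \cite[Theorem~28.3]{Mat89}.

As $\xi$ is a non-zero-divisor, we get $C = L \oplus L\xi \cong L[\epsilon]/(\epsilon^2)$. Taking the coefficient of $\xi$ defines a derivation $A \to L$ which sends $\xi$ to $1$. The corresponding linear map $\Omega^1_A \to L$ kills $\xi\Omega^1_A$ and sends $c\,d\xi$ to the class of $c$. Hence $c \in \mathfrak{p}$.
\end{proof}

Following \cite[Definition~3.5]{BMS18}, we call a ring $B$ \emph{perfectoid} if three conditions hold:
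\begin{enumerate}
\item for some $\pi \in B$ with $\pi^p \mid p$, the ring $B$ is $\pi$-adically complete and separated;
\item every element of $B/pB$ is a $p$-th power;
\item Fontaine's map $\theta \colon W(B^{\flat}) \to B$ has principal kernel, where $B^{\flat}$ is the perfect ring $\varprojlim_{x \mapsto x^p} B/pB$.
\end{enumerate}
For such a ring, \cite[Lemmas~3.9 and~3.10]{BMS18} show that $\theta$ is surjective, that any generator of its kernel is a non-zero-divisor, and that the $p$-th power map $B/\pi B \to B/\pi^pB$ is bijective.

\begin{proof}[Proof of Theorem~\ref{thm B} for perfectoid rings]
Let $B$ be a $p$-torsion-free perfectoid ring. By the facts just quoted, $B = A/\xi A$ with $A = W(B^{\flat})$ and $\xi$ a non-zero-divisor.

We recall why $B$ is reduced. If $b^p = 0$, then $b = \pi b'$ for some $b' \in B$, by the injectivity of $B/\pi B \to B/\pi^pB$. Since $\pi$ divides $p$, it is a non-zero-divisor, and so $(b')^p = 0$. Repeating the argument gives $b \in \bigcap_j \pi^jB = 0$.

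Lemma~\ref{conormal} now shows that Assumption~\ref{assumption} holds, and the theorem follows from Propositions~\ref{descent} and~\ref{formal part}.
\end{proof}

\end{document}
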